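# Stable spatial chaos in weakly dispersive and viscous media: exact shock trains of the driven KdV–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact chaotic shock trains are constructed for the KdV–Burgers equation with a fixed periodic driver, small dispersion $\lambda^2$ and small viscosity $\mu$. Their spatial entropy is at least $\log(1/\lambda)-O(1)$ per driver period throughout the range $\lambda^2\ll\mu\ll\lambda$. For a fixed ratio $\mu/\lambda$, which may be arbitrarily small, the time-dependent problem is treated as well. The trains then form a horseshoe with $N$ positive and $N$ negative symbols, where $N\ge\mathrm{const}/\lambda$. Every train made of positive symbols, periodic or not, is nonlinearly asymptotically stable under perturbations of zero mass. Every periodic train containing a negative symbol is unstable on its doubled period. A ring of $n$ driver periods carries at least $(1-o(1))N^n$ attractors of the same mass.

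## 1 Introduction

Weakly nonlinear waves in a dispersive and viscous medium, excited by a periodic source, obey in the frame of the source
$$u_t+(u^2-\lambda^2u_{xx}-\mu u_x)_x=Q'(x),\qquad Q(x+2\pi)=Q(x).\tag{1}$$
Without dispersion each mean value of $u$ has exactly one periodic steady state, and that state is stable [2]. Malkov [1] found that dispersion changes the picture. For $\mu\ll\lambda\ll1$ and $\mu/\lambda^2\gtrsim1$ he derived, by formal matching, a map between the positions of successive shocks, and found chaos in its iterates. He left open whether the chaotic trains attract solutions of (1).

The steady equation also describes resonant sloshing [3]. Complicated solutions of it have been obtained by shooting [4], Melnikov's method [5], the Conley index [6] and computer-assisted degree arguments [7]. These results concern the ordinary differential equation. Stability in time is known for a single undriven front, monotone [8] or moderately oscillatory [9–11]. Stable irregular patterns are known for reaction–diffusion equations [12], which have a maximum principle. We know of no stability theorem for a chaotic steady state of (1).

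We prove Malkov's spatial chaos, with an entropy bound, uniformly for $\beta_0\lambda^2\le\mu\le\gamma_0\lambda$ (Theorem 2). Our main result answers his question for $\mu=\gamma\lambda$ with $\gamma$ fixed: there is a full shift on at least $\mathrm{const}/\lambda$ symbols consisting entirely of asymptotically stable steady states (Theorems 1 and 3). For his driver $Q'=\frac12\sin x$ this holds for every $0<\gamma\le2$.

Section 2 constructs solutions with one shock, and Section 3 matches them. Section 4 gives the horseshoe. Section 5 treats weaker viscosity. Section 6 deals with stability in time.

## 2 Solutions on one driver period

### 2.1 Setting

We assume that $Q$ is smooth, that $Q_0=Q-\min Q$ vanishes only at the *sonic points* $2\pi j$, and that $Q_0''(0)>0$. Then $Q_0=R^2$, where $R$ is smooth, $R>0$ on $(0,2\pi)$ and $R(x+2\pi)=-R(x)$. We call $[2\pi j,2\pi(j+1)]$ the $j$th *cell*.

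Put $D=\lambda\partial_x$, $\gamma=\mu/\lambda$ and $\beta=\mu/\lambda^2$. Steady states solve
$$D^2u+\gamma Du=u^2-Q_0-c\tag{2}$$
for some constant $c$. We write
$$\mathcal A_U=2U-\gamma D-D^2,\quad \langle f\rangle=\sqrt{f^2+(Df)^2},\quad [f,g]=fDg-gDf,\quad \tilde f=e^{\gamma x/2\lambda}f .$$
The equation $D^2f+\gamma Df=af$ is equivalent to $D^2\tilde f=(\gamma^2/4+a)\tilde f$. Positive constants $K,\kappa,\alpha$ may change from line to line and, unless stated otherwise, do not depend on $\lambda$.

For a weight $\rho$, integration by parts gives
$$\int\rho z(\mathcal A_Uz)_x=\int\big(\mu\rho-\tfrac32\lambda^2\rho'\big)z_x^2+\int\big(\rho U'-\rho'U-\tfrac\mu2\rho''+\tfrac{\lambda^2}2\rho'''\big)z^2.\tag{3}$$
On $[a,b]$ with $z(a)=z(b)=0$, the term $\frac12\lambda^2\rho z_x^2\big|_a^b$ is added on the right.

### 2.2 Passage through the sonic point

We first need a solution that follows $R$ through its zero, a canard in the sense of [13].

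**Lemma 1.** *Let $0\in[a,b]\subset(-2\pi,2\pi)$ and let $\gamma$ be bounded above. If $\beta$ is large enough and $\lambda$ small enough, then for some $c=c_0=O(\mu)$ equation (2) has a solution $C$ on $[a,b]$ with $\|C-R\|_{C^1}=O(\mu)$.*

*Proof.* Start from $(C_*,c_*)=(R,0)$, with residual $f=C_*^2-\gamma DC_*-D^2C_*-Q_0-c_*$. Add $f(0)$ to $c_*$ and the smooth function $\Delta=-(f-f(0))/2R$ to $C_*$. The new residual is $2(C_*-R)\Delta+\Delta^2-\gamma D\Delta-D^2\Delta$. Each such step gains a factor $\mu$, so three steps give $f=O(\mu^4)$ and $C_*-R=O(\mu)$ in every $C^k$.

Consider the linear problem
$$\mathcal A_{C_*}z-d=g,\qquad z(a)=z'(a)=z(b)=0,$$
for a function $z$ and a constant $d$. Apply (3) with $\rho=R(x)/x>0$, for which $\rho R'-\rho'R=\rho^2$. The boundary term is nonnegative, so
$$\kappa\int(z^2+\mu z_x^2)\le-\int(\rho z)_xg .$$
This gives uniqueness. Solvability follows, since there are three conditions and three free constants. It also gives $\|z\|_{H^1}\le K\mu^{-1}\|g\|_{L^2}$. Testing against a fixed bump function yields the same bound for $|d|$, and the equation then yields it for $\lambda^2\|z''\|_{L^2}$.

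The problem with $g=-f-z^2$ is therefore solved by contraction, with $\|z\|_{H^1}+|d|=O(\mu^3)$ and $\|z\|_{H^2}=O(\mu)$. Take $C=C_*+z$ and $c_0=c_*+d$. ∎

We write $\hat C(x)=C(x-2\pi)$. A shock in $(0,2\pi)$ leads from $C\simeq R$ to $\hat C\simeq-R$.

### 2.3 A single shock

Except in Section 5, $\gamma$ is now fixed. Suppose that $8R=\gamma^2$ has a root in $(0,2\pi)$, and let $x_1$ be the largest one. The wake of a shock stops oscillating at $x_1$. Define a periodic function $\omega$ by
$$\omega=\sqrt{\gamma^2/4+2R}\ \text{ on }[0,x_1),\qquad \omega=\sqrt{\gamma^2/4-2R}\ \text{ on }[x_1,2\pi],$$
and put
$$\Omega(x)=\int_0^x\omega,\qquad B=\Omega-\frac{\gamma x}2,\qquad S_+=B(x_1),\qquad S_-=B(x_1)-B(2\pi).$$
In each cell $B$ first rises by $S_+$ and then falls by $S_->0$. We call $\gamma$ *admissible* if
$$R'(x_1)<0\quad\text{and}\quad S_+>S_-.\tag{4}$$
Every small $\gamma$ is admissible, because $x_1\to2\pi$, $S_-\to0$ and $S_+\to\int_0^{2\pi}\sqrt{2R}$ as $\gamma\to0$. We assume (4) and take $C$ from Lemma 1 on $[x_1/2-2\pi,x_1]$.

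Shocks will be placed at points $p\in[x_1-2\eta,x_1-\eta]$. We first fix a small $\eta$ and then take $\lambda$ small; $o(1)$ refers to $\lambda\to0$. From here on, $f\lesssim g$ means $f\le e^{K\eta/\lambda}g$ with $K$ independent of $\eta$, and $\approx$ means inequality in both directions. We write $f=O^*(g)$ for $|f|\lesssim g$. This notation absorbs powers of $\lambda$.

**Lemma 2.** *Let $q\to\omega^2$ uniformly on an interval $[a,b]$ where $\omega$ is continuous and positive. A solution of $D^2y=qy$ with $yDy\ge0$ at $a$ satisfies*
$$\langle y\rangle(x)=\langle y\rangle(a)\,e^{(\Omega(x)-\Omega(a)+o(1))/\lambda},$$
*and $Dy/y\to\omega$ on $(a,b]$ if $y\not\equiv0$. Every solution satisfies the corresponding upper bound.*

*Proof.* The ratio $k=Dy/y$ obeys $Dk=q-k^2$. Starting in $[0,\infty]$, it enters any given neighbourhood of $\omega$ within a distance $O(\lambda)$ and stays there. Integrate, and use linearity for general data. ∎

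For $r>0$, the equation $F''+\gamma F'=F^2-r^2$ has a front with $F(\mp\infty)=\pm r$, unique up to translation and monotone if $8r\le\gamma^2$ [14]. Let $F_r$ be the front whose first zero is at the origin. Put $r=R(p)$ and $\xi=(x-p)/\lambda$.

**Lemma 3.** *For $c=c_0$ there are solutions $V_p$ of (2) on $[0,2\pi]$, smooth in $p$, with $V_p(0)=C(0)$, $V_p(p)=0$ and $|D(V_p-C)(0)|\lesssim e^{-S_+/\lambda}$. The following hold uniformly in $p$, with $K,\alpha$ independent of $\eta$.*

*(a) $\langle V_p-C\rangle\le Ke^{-\alpha|\xi|}$ for $x\le p$, and $\langle V_p-\hat C\rangle\le Ke^{-\alpha|\xi|}$ for $x\ge p$. As a function of $\xi$, $V_p\to F_r$ in $C^1_{\rm loc}$.*

*(b) Let $U$ be continuous with $|U-V_p|\le\lambda$. Let $\mathcal A_U\varphi=0$, with $\tilde\varphi D\tilde\varphi\ge0$ at $0$ and $\varphi(p)=-DV_p(p)$. Then $\langle\varphi\rangle\le Ke^{-\alpha|\xi|}$ and $\varphi\to-F_r'$ in $C^1_{\rm loc}$. This applies in particular to $U=V_p$ and $\varphi=\lambda\partial_pV_p$.*

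*Proof.* The difference $g=C-V$ satisfies $D^2g+\gamma Dg=(C+V)g$. Take $g(0)=0$ and $Dg(0)=\zeta=e^{-B(s)/\lambda}$, with $s\in[x_1-3\eta,x_1-\eta/2]$. By Lemma 2, $\langle g\rangle$ is exponentially small on $[0,x_1/2]$ and first reaches $\lambda$ at $s+o(1)$.

Beyond $x_1/2$ the ratio $k=Dg/g$ obeys $Dk=C+V-\gamma k-k^2$. It stays in some $[\alpha,1/\alpha]$ while $V\ge0$. Hence $V$ has there a simple first zero $p=s+o(1)$, and the bound in (a) holds for $x\le p$. Since $\gamma^2/4+2V>0$ on $[0,p]$, we have $\partial_\zeta V(p)<0$. Thus $dp/d\zeta<0$, and $p$ can serve as the parameter. Any local limit of $V$ in the variable $\xi$ lies on the descending unstable branch of the saddle $r$, so it equals $F_r$.

It follows that $h=V-\hat C$ and $Dh$ are small at some fixed large $\xi$. From there to $x_2=(x_1+2\pi)/2$ use the positive form
$$E=(Dh)^2+\gamma hDh+(2R+\gamma^2/2)h^2.$$
It satisfies $DE=-\gamma(Dh)^2-2\gamma Rh^2+O(\lambda+|h|)E\le-\kappa E$. On $[x_2,2\pi]$ we have $\omega\le\gamma/2$, so Lemma 2 lets $\langle h\rangle$ grow by at most $e^{o(1)/\lambda}$. This proves (a), after reducing $\alpha$.

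In (b), $\varphi$ has no zero in $(0,p]$, and $k=D\varphi/\varphi$ obeys $Dk=2U-\gamma k-k^2$. On $[x_1/2,p]$ this ratio is bounded, and it exceeds $\alpha$ except within $O(\lambda)$ of $p$. Lemma 2 handles $[0,x_1/2]$. To the right of $p$ the argument for $h$ applies unchanged. A local limit of $\varphi$ solves the linearized front equation and decays at $-\infty$, so it equals $-F_r'$. ∎

For $U$ as in (b), apply Lemma 2 outside $[x_1-3\eta,x_1+\eta]$ and Gronwall's inequality inside. Every solution of
$$D^2y=(\gamma^2/4+2U)y\tag{5}$$
then satisfies
$$\langle y\rangle(x)\lesssim\langle y\rangle(0)e^{\Omega(x)/\lambda},\qquad \langle y\rangle(x)\lesssim\langle y\rangle(2\pi)e^{(\Omega(2\pi)-\Omega(x))/\lambda}.\tag{6}$$
The first relation holds with $\approx$ on $[0,x_1+\eta]$ if $yDy\ge0$ at $0$. The second holds with $\approx$ on $[x_1-3\eta,2\pi]$ if $yDy\le0$ at $2\pi$.

## 3 Matching neighbouring periods

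### 3.1 Quantization of the shock coordinate

We seek $p$ with $V_p(2\pi)=C(0)$. This is an exact counterpart of the quantization rule in [1]. Put $h=V_p-\hat C$, $\varphi=\lambda\partial_pV_p$, $x_m=x_1-\eta^2$ and
$$q_i=\gamma^2/4+2\hat C+ih,\qquad 0\le i\le2 .$$
Then $D^2\tilde h=q_1\tilde h$ and $D^2\tilde\varphi=q_2\tilde\varphi$. Let $y_i$ solve $D^2y_i=q_iy_i$ with $(y_i,Dy_i)=(0,-1)$ at $2\pi$.

**Lemma 4.** *There are $2N$ points $p_k$, with $N\ge\kappa/\lambda$ and mutual distances at least $\kappa\lambda$, for which $h(2\pi)=0$. Here $\kappa$ depends on $\eta$. The sign $\sigma_k$ of $h$ just to the left of $2\pi$ alternates with $k$, and*
$$\sigma_k[y_2,\tilde\varphi]\ge\kappa\langle y_2\rangle\langle\tilde\varphi\rangle\quad\text{at }x_m.\tag{7}$$

*Proof.* We first show that the wake rotates as $p$ moves. In this step constants may depend on $\eta$ but not on the large number $L$. Let $H=F_r+r$. At $\xi=L$, Lemma 3 gives
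$$[h,\varphi]\to H'^2-HH''=H'^2+\gamma HH'+2rH^2-H^3 .$$
The quadratic part is positive definite because $8r-\gamma^2\ge\kappa$. So at $\xi=L$,
$$[\tilde h,\tilde\varphi]\ge\kappa\langle\tilde h\rangle^2,\qquad\langle\tilde\varphi\rangle\le K\langle\tilde h\rangle.\tag{8}$$

On $[p,x_m]$ we have $q_0\le-\kappa$ and $\int(|q_0'|+|h|/\lambda)\,dx\le K$. Hence $(Dy)^2-q_0y^2$ changes by a bounded factor for $y=\tilde h$ and for $y=\tilde\varphi$. Since $D[\tilde h,\tilde\varphi]=h\tilde h\tilde\varphi$, the relative change of the Wronskian between $\xi=L$ and $x_m$ is at most $Ke^{-\alpha L}$. Thus (8) holds at $x_m$. The polar angle $\vartheta$ of $(\tilde h,D\tilde h)(x_m)$ therefore satisfies
$$\lambda\,\partial_p\vartheta=[\tilde h,\tilde\varphi]/\langle\tilde h\rangle^2\in[\kappa,K].$$

Next we show that the target direction hardly moves. Now constants are independent of $\eta$. Each $y_i$ is positive and decreasing on $[x_1+\eta^2,2\pi)$. So on $[x_m,2\pi]$ we have $|y_i|\le e^{K\eta^2/\lambda}\langle y_i\rangle(x_m)$, while $|h|\le Ke^{-\alpha\eta/2\lambda}$. Integrating $D[y_0,y_i]=ihy_0y_i$ gives $[y_0,y_i]=o(1)\langle y_0\rangle\langle y_i\rangle$ at $x_m$. By continuity in $i$, the oriented directions of $(y_i,Dy_i)(x_m)$ are within $o(1)$ of that for $i=0$, which does not depend on $p$.

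By the intermediate value theorem, each half-turn of $\vartheta$ provides a point $p_k$ where $\tilde h$ is a multiple of $y_1$. The sign of the multiple is $\sigma_k$, and it alternates. At such a point (8) gives (7). ∎

We call $k$ a *positive* or *negative symbol* according to $\sigma_k$. A symbol is positive when its wake crosses $\hat C$ an even number of times in $(p_k,2\pi)$.

For a word $\mathbf k=(k_j)_{j\in\mathbb Z}$, let $U^0_{\mathbf k}=V_{p_{k_j}}(x-2\pi j)$ in the $j$th cell. This function is continuous. Put
$$2\theta=\min\Big\{S_+-S_-,\int_{x_1}^{2\pi}\omega\Big\},\qquad\delta=e^{-(S_-+2\theta)/\lambda}.$$
Lemma 2, applied to $\tilde h$ backwards from $2\pi$, gives $|Dh(2\pi)|\lesssim\exp[-\lambda^{-1}\int_{x_1}^{2\pi}(\omega+\gamma/2)]\le\delta$. With Lemma 3, the jump $J_j$ of $DU^0_{\mathbf k}$ at $2\pi j$ therefore satisfies
$$|J_j|\lesssim\delta.\tag{9}$$

### 3.2 The Green function

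Let $U$ be continuous with $|U-U^0_{\mathbf k}|\le e^{-\theta/\lambda}$. Let $T_j$ be the matrix that carries the data $(y,Dy)$ of (5) across the $j$th cell.

**Lemma 5.** *All entries of $\sigma_{k_j}T_j$ are positive and $\approx e^{\Omega(2\pi)/\lambda}$.*

*Proof.* Take $j=0$. Let $y$ have nonzero data in the closed first quadrant at $0$, and let $y^*$ have nonzero data in the closed fourth quadrant at $2\pi$. Integrate $D[\tilde\varphi,y]=2(U-V_p)\tilde\varphi y$ over $[0,x_m]$ and use (6). At $x_m$ this gives
$$|[\tilde\varphi,y]|\lesssim\big(e^{-2\Omega(x_1)/\lambda}+e^{-\theta/\lambda}\big)\langle\tilde\varphi\rangle\langle y\rangle .$$
So the directions of $y$ and $\tilde\varphi$ at $x_m$ differ by $o(1)$. Their orientations agree, by continuous deformation of the data and of $U$. The same argument applies to $y^*$ and $y_2$. Now (6) and (7) give
$$\sigma_{k_0}[y^*,y]\approx\langle y\rangle(0)\,\langle y^*\rangle(2\pi)\,e^{\Omega(2\pi)/\lambda}.\tag{10}$$
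The entries of $T_0$ are these Wronskians for unit data on the axes. ∎

Thus $T_j$ preserves the cone $yDy\ge0$. Since $\det T_j=1$, its inverse preserves the cone $yDy\le0$. By compactness, (5) has nonzero solutions $y_\pm$ with $\pm y_\pm Dy_\pm\ge0$ at all sonic points. Put $\mathcal W=[y_-,y_+]$. By (6), (10) and Lemma 5,
$$\frac{\langle y_+\rangle(x)\langle y_-\rangle(x')}{|\mathcal W|}\le\exp\frac{\Omega(x)-\Omega(x')+K\eta(1+|x-x'|)}\lambda\tag{11}$$
whenever $x\le x'$ or the two points lie in one cell. The Green function of $\mathcal A_U$ is
$$\mathcal G(x,x')=\frac{e^{\gamma(x'-x)/2\lambda}}{\lambda\mathcal W}\,y_+(\min\{x,x'\})\,y_-(\max\{x,x'\}).$$

Define a continuous periodic function $m$ by $m(x_1)=0$, with $m'=-(S_-/S_+)B'$ on $(0,x_1)$ and $m'=-B'$ on $(x_1,2\pi)$. Put
$$M=e^{-m/\lambda},\qquad P=e^{S_-/\lambda}.$$
The weight $M$ decreases monotonically from $1$ at $x_1$ to $1/P$ at the adjacent sonic points. Both $\omega-\gamma/2+m'$ and $\omega+\gamma/2-m'$ are nonnegative and have positive mean, by (4). Hence (11) gives
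$$|\mathcal G|+|D_x\mathcal G|+|D_{x'}\mathcal G|\lesssim e^{-|x-x'|}M(x)/M(x').\tag{12}$$
In particular, neither $\mathcal A_U$ nor its formal adjoint $\mathcal A_U^*$ has a nonzero bounded null solution.

## 4 The map over the driver period

### 4.1 General driver

The *period map* of (2) sends $(u,u')(0)$ to $(u,u')(2\pi)$.

**Theorem 1.** *Let $\gamma$ be admissible, $\lambda$ small and $|c-c_0|\le\delta$. For every word $\mathbf k$ in the $2N$ symbols, (2) has a solution $U_{\mathbf k,c}$ with $\langle U_{\mathbf k,c}-U^0_{\mathbf k}\rangle\le Ke^{-\theta/\lambda}$. These solutions depend smoothly on $c$. They form a hyperbolic set on which the period map is conjugate to the full shift.*

*Proof.* Take $\mathcal G$ for $U^0_{\mathbf k}$. For bounded $f$, the sum $U^0_{\mathbf k}+f$ solves (2) exactly when
$$f(x)=\int\mathcal G(x,x')\big(c-c_0-f(x')^2\big)\,dx'+\lambda\sum_jJ_j\,\mathcal G(x,2\pi j).$$
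Use the norm $\sup|f|/M$ on continuous functions. On the ball of radius $e^{-\theta/\lambda}$, (9) and (12) show that the right side has norm $O^*(e^{-2\theta/\lambda})$ and Lipschitz constant $O^*(e^{-\theta/\lambda})$. So it has a unique fixed point there, smooth in $c$. The bound on $Df$ follows from the equation in each cell.

Uniqueness shows that shifting the word translates the solution. Together with local compactness, it also gives continuity in $\mathbf k$. Distinct words give distinct solutions: if $p_l\ge p_k+\kappa\lambda$, the bound $Dg/g\ge\alpha$ in Lemma 3 keeps $V_{p_l}(p_k)$ above a positive constant, whereas $V_{p_k}(p_k)=0$.

In fixed linear coordinates the derivative of the period map is $e^{-\pi\gamma/\lambda}T_j$. It expands the direction of $y_+$ by a factor $\approx e^{(S_+-S_-)/\lambda}$ and contracts that of $y_-$. ∎

### 4.2 The driver $\frac12\sin x$

Here $R=\sin(x/2)$. If $0<\gamma\le2$, then $x_1\ge5\pi/3$, so $R'(x_1)<0$. Moreover $2\omega/\gamma\ge1$ on $(0,\pi/3)$ and $2\omega/\gamma\ge\sqrt2$ on $(\pi/3,5\pi/3)$. Hence
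$$\frac2\gamma(S_+-S_-)\ge(1+4\sqrt2)\frac\pi3-2\pi>0,$$
and every such $\gamma$ is admissible.

## 5 Spatial chaos at weaker viscosity

When $\beta$ stays bounded, each shock is a long chain of solitons. Chaos can still be proved by shooting, in the spirit of [4]. Of the preceding results we use only Lemma 1.

**Theorem 2.** *There are $\beta_0,\gamma_0,\lambda_0,\kappa>0$, depending only on $Q$, with the following property. If $\lambda<\lambda_0$ and $\beta_0\lambda^2\le\mu\le\gamma_0\lambda$, then for some $c=O(\mu)$ the period map has a compact invariant set that factors onto a full shift with at least $\kappa/\lambda$ symbols. Its topological entropy is at least $\log(\kappa/\lambda)$.*

*Proof.* We choose in turn a large $A$, a small $\epsilon$, a number $s<\epsilon/2$, then $\beta_0$ and $\gamma_0\le1$, and finally $\lambda_0$. Continue $u^2$ linearly outside $[-A,A]$, so that all solutions are global. Take $C$ and $c=c_0$ from Lemma 1 on $[-\pi,2\pi-s]$. Put $g=u-C$ and $h=u-\hat C$. Below, $K_0$ is a large constant depending only on $Q$ and $A$. By (2), $u$ has no local maximum above $2\max R$.

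An *arc* is a continuous one-parameter family of solutions with the following properties.

- Each member has $g(s)\ge0$, and has $u\le2\max R$ at some $x\le s$.
- Both end members have $g(s)=0$. One has $Dg(s)>0$ and the other has $Dg(s)\le-e^{-K_0\epsilon/\lambda}$.

A small half-circle of initial data is an arc. We show that each arc contains at least $\kappa/\lambda$ arcs for the next period.

*Step 1: placing the shock.* While $u\ge0$ we have $D^2g+\gamma Dg=ag$ with $a\ge C$. At the first end of the arc, $g$ stays positive up to $2\pi-s$. At the second end $|g|$ increases, and it would gain a factor $e^{\kappa/\lambda}$ on $[\pi/2,\pi]$ if $u$ stayed positive. So for small $\epsilon$ this solution vanishes before $\pi$.

The first zero $p\in(s,2\pi-s]$ is simple, since $u=Du=0$ implies $D^2u<0$. It therefore varies continuously. We pass to a subfamily in which $p$ stays in $[2\pi-\epsilon,2\pi-s]$ and goes from one endpoint to the other.

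For these solutions $0\le u\le2\max R$ on $[s,p]$, so $Du(p)$ is bounded independently of $A$. While $|u|\le A$, the energy $\frac12(Du)^2-\frac13u^3+(Q_0+c)u$ has $x$-derivative at most $A\max|Q'|$. Reaching $u=-A$ would require energy of order $A^3$. Thus $u>-A$ on $[p,2\pi+s]$ if $A$ is large.

*Step 2: the angle.* Write $(h,Dh)=\langle h\rangle(\sin\vartheta,\cos\vartheta)$ with $\vartheta(p)\in(0,\pi)$, and put $\Theta=\vartheta(2\pi+s)$. This number is continuous along the subfamily. Where $|u|\le A$,
$$D\vartheta=\cos^2\vartheta+\gamma\sin\vartheta\cos\vartheta-(u+\hat C)\sin^2\vartheta.\tag{13}$$
In all cases $|D\vartheta|\le K_0$, and $\vartheta$ crosses multiples of $\pi$ only upwards. Gronwall's inequality gives $\langle h\rangle(2\pi+s)\ge e^{-K_0\epsilon/\lambda}$. For $p=2\pi-s$ we get $\Theta\le\pi+2K_0s/\lambda$.

*Step 3: an early shock winds many times.* Let $p=2\pi-\epsilon$, and work on $[\pi,p+\epsilon/2]$. Constants may now depend on $\epsilon$ but not on $s$. With $\nu=2Cg+g^2$ and a small fixed $\kappa_0$, put
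$$E=\tfrac12(Dg)^2-Cg^2-\tfrac13g^3-\kappa_0\gamma\,\nu Dg .$$
Since $D^2g+\gamma Dg=\nu$, we have, while $|u|\le A$,
$$DE\le-\kappa\gamma\big((Dg)^2+\nu^2\big)+K\lambda\langle g\rangle^2 .$$
The expression $(Dg)^2+\nu^2$ controls $\langle g\rangle^2$ except near $(g,Dg)=(-2C,0)$, where $E$ is close to $-\frac43C^3$. For large $\beta_0$ it follows that
$$DE\le-\kappa\gamma\langle g\rangle^2\quad\text{wherever }E\ge-\min C^3 .\tag{14}$$
The maximum principle on $[\pi/2,p]$ makes $\langle g\rangle(\pi)$ exponentially small. Hence $E(p)\le-\kappa\gamma$. As $E\ge0$ when $g=0$, we have $g<0$ on $[p,p+\epsilon/2]$.

Measure lengths in this interval in units of $\lambda$. Let $\ell_1,\dots,\ell_n$ be the lengths of the components of $\{u>0\}$, and let $\ell_-$ be the length of the rest. Before each component, $u$ descends from zero to a minimum where $u^2\ge Q_0+c$. This takes a length at least $\kappa$, on which $|g|\ge C$. So $\ell_-\ge\kappa n$, and (14) gives
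$$\langle g\rangle^2\ge\kappa|E|\ge\kappa\min\{1,i\gamma\}$$
on the $i$th component. At its midpoint the maximum principle gives $\langle g\rangle\le Ke^{-\kappa\ell_i}$. Therefore $\ell_i\le K+K\log_+(1/(i\gamma))$, and
$$\frac\epsilon{2\lambda}=\ell_-+\sum_i\ell_i\le K\ell_-+\frac K{\beta\lambda}.$$
For large $\beta_0$ this gives $\ell_-\ge\kappa/\lambda$.

In (13), $u+\hat C=g+O(\mu)$. So $D\vartheta\ge\kappa$ where $u\le0$, and $D\vartheta\ge-2\gamma$ elsewhere in the interval. For small $\gamma_0$ we conclude that $\Theta\ge\kappa_1/\lambda$, with $\kappa_1$ independent of $s$.

*Step 4: iteration.* Take $s\le\kappa_1/(8K_0)$. Then $\Theta$ runs over $[\kappa_1/2\lambda,\kappa_1/\lambda]$. Each interval $[2\pi k,2\pi k+\pi]$ in this range is traversed by a subfamily, which is an arc for the next period.

Nested subfamilies realize every one-sided sequence of such $k$ by a solution with $|u|\le A$ for $x\ge s$. Translation and compactness give all two-sided sequences. Consider all entire solutions with $|u|\le A$ that satisfy the above conditions on $g(s)$, $p$ and $\Theta$ in each period. They form a compact invariant set, and the itinerary is continuous on it. ∎

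## 6 The time-dependent problem

We return to the trains $U=U_{\mathbf k,c}$ of Theorem 1. Let $X=\mathbb R$. If $\mathbf k$ has period $n$, we also allow $X=\mathbb R/2\pi n\mathbb Z$.

**Theorem 3.** *Let $\gamma$ be admissible and $\lambda$ small.*

*(a) There are $\epsilon_\lambda,K_\lambda>0$, independent of $\mathbf k$, $c$ and $X$, with the following property. Suppose that all symbols of $\mathbf k$ are positive and that $u(0)=U+w_0'$ with $\|w_0\|_{H^1(X)}\le\epsilon_\lambda$. Then the solution of (1) is global, has the form $U+w_x$, and satisfies*
$$\sup_{t\ge0}\|w(t)\|_{H^1}\le K_\lambda\|w_0\|_{H^1},\qquad\lim_{t\to\infty}\|u(t)-U\|_{L^2}=0.$$
*On a circle the convergence is exponential.*

*(b) If a circle carries at least two negative symbols, the linearized equation has an exponentially growing solution of zero mass.*

As in [8], we integrate the perturbation. With $v=w_x$ and $\mathcal A=\mathcal A_U$,
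$$w_t=-\mathcal Av-v^2.\tag{15}$$
The semigroup of $\mu\partial_x^2+\lambda^2\partial_x^3$ has the Sobolev smoothing of the heat equation. So (15) is locally well posed in $H^1$, and its solutions are smooth for $t>0$. We build a Lyapunov functional from two parts. Below, $\|\cdot\|$ is the $L^2$ norm, and $|\cdot|$ applied to a sequence is the $\ell^2$ norm.

### 6.1 Fast relaxation

Each shock has a slow translation mode, as for the Burgers equation on an interval [15]. In the $j$th cell, take a nonzero solution of $\mathcal A\varphi=0$ that vanishes at the left end. Cut it off smoothly within $2\lambda$ of both ends and normalize its integral to $1$. Call the result $\varphi_j$.

By Lemma 3(b), $\lambda\varphi_j\to-F_r'/2r$ under an exponentially decaying majorant in $\xi$. By (6), $|\varphi_j|\lesssim M$. The function $\mathcal A\varphi_j$ is supported at the ends of the cell, with
$$|\mathcal A\varphi_j|\lesssim e^{-S_+/\lambda}\ \text{ on the left},\qquad|\mathcal A\varphi_j|\lesssim P^{-1}\ \text{ on the right}.\tag{16}$$

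In each cell, translated to $[0,2\pi]$, choose a positive weight $\rho$ equal to $1$ near both ends. We take it nonincreasing on $[0,p]$, nondecreasing on $[p,2\pi]$, and such that
$$\operatorname{sgn}(p-x)\,(\rho R'-\rho'R)\ge\kappa .$$
This is possible because $R'(0)>0>R'(2\pi)$, while away from the ends we may take $|\rho'/\rho|$ large. All bounds on $\rho$ are independent of $\eta$. We smooth the corner at $p$ over $|\xi|\le1$, where then $\rho^{(i)}=O(\lambda^{1-i})$ for $i\ge1$.

Decompose
$$v=\sum_ja_j\varphi_j+z,\qquad\int\rho\varphi_jz=0\ \text{ for all }j.$$

**Lemma 6.** *Under these orthogonality conditions, $\int\rho z(\mathcal Az)_x\ge\kappa\int(z^2+\lambda z_x^2)$.*

*Proof.* Let $F=F_{r_1}$, where $r_1=R(x_1)=\gamma^2/8$. This front is monotone, and we first repeat for it an argument of [10,16]. The ratio $k=-\gamma F'/(r_1^2-F^2)$ satisfies
$$k'=\gamma\big(1-k-Fk^2/(4r_1)\big),\qquad k(-\infty)=2\sqrt2-2 .$$
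Hence $k>3/4$. The first nonzero Legendre eigenvalue is $2$, so a function $Z$ with mean $\bar Z$ on $(-r_1,r_1)$ satisfies $\int(Z-\bar Z)^2dF\le\frac12\int(r_1^2-F^2)Z_F^2\,dF$. In the variable $\xi$ this gives
$$\int|F'|Z^2\le\frac23\gamma I+\frac1{2r_1}\Big(\int F'Z\Big)^2,\qquad I=\int Z'^2d\xi.\tag{17}$$

Now estimate the right side of (3) in one cell. Put $Z(\xi)=z(p+\lambda\xi)$, continued by constants outside the cell. Let $\epsilon$ denote quantities that become arbitrarily small when $\eta$, and then $\lambda$, is small. The gradient term is at least $(\gamma\rho(p)-\epsilon)I$. By Lemmas 1 and 3, Theorem 1 and the choice of $\rho$, the coefficient of $z^2$ is at least
$$\kappa+\lambda^{-1}\big(\rho(p)F'(\xi)-\epsilon e^{-\alpha|\xi|/2}\big).$$

Orthogonality gives $|\int F'Z|\le\epsilon\int e^{-\alpha|\xi|/2}|Z|$. Since $|Z(\xi)-Z(0)|^2\le|\xi|I$, it follows that $Z(0)^2\le KI$. Therefore $\int e^{-\alpha|\xi|/2}Z^2\le KI$ and $(\int F'Z)^2\le\epsilon I$. By (17) the cell contributes at least $\kappa\int z^2+(\frac13\gamma\rho(p)-\epsilon)I$. Sum over the cells. ∎

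Orthogonality also gives $\frac12\frac d{dt}\int\rho z^2=\int\rho zv_t$. By (15), (16) and Lemma 6,
$$\frac12\frac d{dt}\int\rho z^2\le-\kappa\lambda\|z\|_{H^1}^2+O^*(P^{-1})|a|\,\|z\|_{H^1}+\int(\rho z)_xv^2.\tag{18}$$

### 6.2 Slow exchange of mass

To control the $a_j$ we use the weight
$$\Pi(x')=\int_{\mathbb R}\mathcal G(x,x')\,dx .$$
It is the unique bounded solution of $\mathcal A^*\Pi=1$, so it is periodic when $U$ is. By (12), $\langle\Pi\rangle\lesssim1/M\le P$. Weighting by a steady solution of the adjoint equation is familiar from relative entropy methods [17]. There the weight is positive by a maximum principle. Here its sign is decided by the symbols.

Let $I_j=[2\pi j+x_1,2\pi(j+1)+x_1]$ and $\Pi_j=\int_{I_j}\Pi$.

**Lemma 7.** $\sigma_{k_j}\Pi_j\approx P$.

*Proof.* Take $j=0$ and $\sigma=\sigma_{k_0}$. For $x\le x'$ we have $\mathcal G=\Phi(x)\Psi(x')$, where
$$\Phi=e^{-\gamma x/2\lambda}y_+,\qquad\Psi=e^{\gamma x/2\lambda}y_-/(\lambda\mathcal W).$$
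Normalize $\Phi$ as in Lemma 3(b), and take $y_-\ge0\ge Dy_-$ at $2\pi$. Then $\sigma\mathcal W>0$ by (10). By (6) and Lemma 5, $\int_{-\infty}^0|\Phi|\lesssim e^{(S_--S_+)/\lambda}$. Hence
$$b:=\int_{-\infty}^{2\pi}\Phi=\lambda(2r+o(1)).$$

For $x'\in I_0$,
$$\Pi(x')=b\Psi(x')+\Psi(x')\int_{2\pi}^{x'}\Phi+\int_{x'}^\infty\mathcal G(x,x')\,dx .$$
By (11) the last two terms are $O^*(1)$. For the middle one we use that $B(x)\le B(x')$ when $x$ lies between $2\pi$ and $x'$.

Taking $x=p$ in (11) gives $|\Psi|\lesssim e^{(S_+-B)/\lambda}$. So $\Psi=O^*(1)$ within $3\eta$ of the ends of $I_0$. On the rest of $I_0$ the potential in (5) is positive, and there $y_->0$ to the left of $2\pi$. If $y_-$ turns negative to the right of $2\pi$, then $|\Psi|$ increases from that point on and so is $O^*(1)$. Thus $\sigma\Psi\ge-O^*(1)$ on all of $I_0$.

On $[2\pi-2\lambda,2\pi-\lambda]$, convexity gives $y_-\ge\langle y_-\rangle(2\pi)$. Since $|\mathcal W|\le\langle y_-\rangle\langle y_+\rangle$, we get $\sigma\Psi\gtrsim1/\langle\Phi\rangle(2\pi)\gtrsim P$ there. Integration proves the lower bound. The upper bound follows from $|\Pi|\lesssim P$. ∎

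Multiply the identity $\mathcal A(wv)=w\mathcal Av-\mu v^2-\frac32\lambda^2(v^2)_x$ by $\Pi$ and integrate. This gives
$$\int\Pi w\mathcal Av=\int wv+\Gamma[v],\qquad\Gamma[v]=\int\big(\mu\Pi-\tfrac32\lambda^2\Pi'\big)v^2.\tag{19}$$
For $w\in H^1(X)$ the integral $\int wv$ vanishes, so
$$\frac12\frac d{dt}\int\Pi w^2=-\Gamma[v]-\int\Pi wv^2.\tag{20}$$

The density of $\Gamma$ need not be positive, but (19) evaluates $\Gamma$ on the slow modes. Take $v=\varphi_j$ and let $w$ be its primitive, which goes from $0$ to $1$ across the cell. Then $\int wv=\frac12$ and $\int\Pi\mathcal A\varphi_j=\int\varphi_j=1$. Therefore
$$\Gamma[\varphi_j]=\frac12-\int\Pi(1-w)\mathcal A\varphi_j=\frac12+o(1).$$
Indeed, by (16) the left end contributes $O^*(Pe^{-S_+/\lambda})$. The right end contributes $O^*(P^{-1})$, because $1-w=O^*(P^{-1})$ there.

The $\varphi_j$ have disjoint supports and $\langle\Pi\rangle|\varphi_j|\lesssim1$. Hence
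$$\Gamma[v]\ge\tfrac14|a|^2-O^*(P)\|z\|^2.\tag{21}$$

### 6.3 Proof of Theorem 3

Define
$$\mathcal E(w)=\frac12\int\Pi w^2+\frac12P^{3/2}\int\rho z^2 .$$
Add $P^{3/2}$ times (18) to (20) and use (21). The cross term $O^*(P^{1/2})|a|\|z\|_{H^1}$ is at most $\frac18|a|^2+O^*(P)\|z\|_{H^1}^2$. For small $\eta$, the coefficient $\kappa\lambda P^{3/2}$ dominates $O^*(P)$. The two cubic terms are bounded by Sobolev's inequality. So, for every word,
$$\frac{d\mathcal E}{dt}\le-\big(\kappa_\lambda-K_\lambda\|w\|_{H^1}\big)\|v\|_{H^1}^2.\tag{22}$$
For the linearized equation the term with $K_\lambda$ is absent.

Let $W_j=w(2\pi(j+1))$. Then $a_j$ equals $W_j-W_{j-1}$ minus the integral of $z$ over the $j$th cell. On $I_j$, the monotonicity of $M$ gives
$$|w-W_j|\lesssim M\,(|a_j|+|a_{j+1}|)+\|z\|_{L^2(I_j)} .$$
Since $|\Pi|M\lesssim1$, it follows that
$$\int\Pi w^2=\sum_j\Pi_jW_j^2+O^*\big(|W|^2+P|W|\|z\|+P\|z\|^2\big).\tag{23}$$

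(a) Suppose that all symbols are positive. Use Lemma 7 and $P|W|\|z\|\le P^{3/4}|W|^2+P^{5/4}\|z\|^2$ in (23). This gives $\mathcal E\ge|W|^2+\|z\|^2$. So $\mathcal E$ is equivalent to $\|w\|_{H^1}^2$, with constants independent of $\mathbf k$, $c$ and $X$.

By (22), small solutions stay small and exist globally, and $\int_0^\infty\|v\|^2dt<\infty$. Also $\frac d{dt}\|v\|^2\le2\|U'\|_\infty\|v\|^2$. Hence $\|v\|\to0$.

On a circle, (15) is unchanged when a constant $d$ is subtracted from $w$. The quantity $\min_d\mathcal E(w-d)$ is equivalent to $\|v\|^2$. Applying (22) with the minimizing constant shows that it decays exponentially.

(b) The linearized equation conserves $\int\Pi w$. Consider the functions with $z=0$ and with $W_j\ne0$ only at two negative symbols. They form a plane on which $\mathcal E$ is negative definite, by (23) and Lemma 7. Choose $w_0\ne0$ in this plane with $\int\Pi w_0=0$.

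On the hyperplane $\int\Pi w=0$ we have $|\mathcal E|\le K'\|v\|^2$ for some $K'$ depending on the train. Indeed, if $\int\Pi\ne0$, the constraint bounds the mean of $w$ in terms of $v$. If $\int\Pi=0$, then $\mathcal E$ does not depend on that mean. Now (22) makes $-\mathcal E$, and hence $\|v\|$, grow exponentially. ∎

### 6.4 Attractors of equal mass

**Corollary.** *Fix $\gamma$ and $\lambda$ as in Theorem 3. There is a number $\bar u$ such that, as $n\to\infty$, equation (1) on $\mathbb R/2\pi n\mathbb Z$ has at least $(1-o(1))N^n$ steady states of mean $\bar u$, each exponentially stable among solutions of that mean.*

*Proof.* Since $\mathcal A\,\partial_cU=1$, a positive word of period $n$ has
$$\partial_c\int_XU=\int_X\Pi=\sum_j\Pi_j\ge2\pi n .$$
So varying $c$ moves the mean of $U$ by at least $\delta$ in either direction.

The mean of $U_{\mathbf k,c_0}$ over one cell is continuous in $\mathbf k$. It is therefore a uniform limit of functions of finitely many symbols. Let $\bar u$ be its expectation for independent, uniformly distributed positive symbols. By the weak law of large numbers, all but $o(N^n)$ positive words of period $n$ have mean within $\delta$ of $\bar u$. For each of them adjust $c$ so that the mean is exactly $\bar u$. The resulting states are distinct, as in Theorem 1, and stable by Theorem 3(a). ∎

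## 7 Discussion

Instability in $x$ does not imply instability in $t$. Every train of Theorem 1 has a spatial expansion factor that is exponentially large in $1/\lambda$. Its stability in time depends on whether each cell preserves or reverses the expanding direction. A periodic train in the horseshoe is stable on all multiples of its period when every cell preserves that direction. Otherwise it is linearly unstable on the doubled period.

The results have the following limits. In Theorem 3 the smallness required of $\lambda$ depends on $\gamma$, and the basin obtained is exponentially small in $1/\lambda$. On the line the perturbation must have a primitive in $H^1$. We do not determine the stability of the trains of Theorem 2 when $\beta$ stays bounded. Nor do we treat the period doublings and the capacity dimension that were computed in [1] at moderate $\lambda$.

## 8 Conclusions

The spatial chaos predicted in [1] occurs in the exact equation, with entropy at least $\log(1/\lambda)-O(1)$ per driver period. For each admissible ratio $\mu/\lambda$, the same lower bound holds for the asymptotically stable trains alone. In a long ring the number of attractors of one mass therefore grows exponentially with the length, whereas the driven Burgers equation has only one.
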